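\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\CHom}{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\CEnd}{\mathscr{E}\!\mathit{nd}}
\DeclareMathOperator{\Pic}{Pic}
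\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sextic del Pezzo families via anticanonical curves]{Derived categories of sextic del Pezzo families\\ via anticanonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's semiorthogonal decomposition for a flat family of sextic del Pezzo surfaces with du Val singularities.
The two nontrivial components come from Lazarsfeld--Mukai bundles of line bundles of degrees~3 and~2 on an anticanonical curve, and the computations take place on this curve.
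The argument treats all singularity types at once and works over any Noetherian base.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new and shorter proof of the following theorem of Kuznetsov \cite[Theorem~5.2]{K}.

\begin{theorem}\label{theorem:main}
Let $S$ be a Noetherian scheme and let $f \colon \cX \to S$ be a flat projective morphism whose geometric fibers are sextic du Val del Pezzo surfaces.
There exist finite flat $S$-schemes $\cZ_2$ and~$\cZ_3$ of degrees $3$ and $2$, Brauer classes $\beta_d$ on $\cZ_d$ with $\beta_2^2 = 1$ and $\beta_3^3 = 1$, and an $S$-linear semiorthogonal decomposition
\begin{equation}\label{eq:main}
\bD(\cX) = \langle \bD(S), \bD(\cZ_2,\beta_2), \bD(\cZ_3,\beta_3) \rangle.
\end{equation}
All these data are compatible with arbitrary base change.
\end{theorem}

In~\cite{K} the base lies over a field of characteristic different from~2 and~3; we do not need this.
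The classes $\beta_d$ may be trivial, and the words ``of order $2$ and $3$'' in~\cite{K} have the meaning above.

The original proof has three stages.
First, for each of the six types of surfaces, a decomposition is built on the minimal resolution, described by Auslander algebras, and pushed down to the singular surface.
Second, its components are identified with derived categories of moduli spaces of sheaves.
Third, $\cZ_d$ is defined as a relative moduli space, and its flatness is deduced from the smoothness of the moduli stack of surfaces.
The first stage was generalized in~\cite{KKS}, and the whole method was carried over to quintic surfaces in~\cite{X}.
We know of no other proof of Theorem~\ref{theorem:main}.
For a smooth surface over a field, decompositions had been obtained earlier from vector bundles and their endomorphism algebras \cite{BSS,AB}, and we return to that point of view.

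Let $X$ be a geometric fiber, $C \subset X$ a smooth anticanonical curve, and $d \in \{2,3\}$.
To a sufficiently general line bundle $A$ of degree $5-d$ on $C$ we attach the vector bundle
\begin{equation*}
E_d := \Ker\big(H^0(C,A) \otimes \cO_X \to A\big)^\vee .
\end{equation*}
Its restriction to $C$ is a nonsplit extension of two bundles whose Fourier--Mukai transforms are line bundles up to shift.
So the transform of $E_d|_C$ is the structure sheaf of a divisor $Z$ on an elliptic curve.
This one observation gives $\Ext^\bullet(E_d,E_d) = \kk[Z]$ and the semiorthogonality of $E_2$ and $E_3$.
Together with $\cO_X$ these bundles generate the derived category, because $C$ is ample and two line bundles of different degrees generate the derived category of a curve.
The singular points of $X$ never have to be examined, since $C$ avoids them.

In a family, the pairs $(C,A)$ are parameterized by a smooth cover of $S$.
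Automorphisms of $E_d$ act trivially on the rank~6 bundle $\CHom_{\kk[Z]}(H^0(E_d),E_d)$, so this bundle descends to $\cX$.
Its endomorphism algebra is Azumaya over its center, and this defines $\cZ_d$ and $\beta_d$.
Thus we use neither the classification of the surfaces, nor the derived category of a resolution, nor existence theorems for moduli of sheaves on surfaces, nor deformation theory of surfaces.
No result of~\cite{K} is used.

Several ingredients are borrowed.
The construction of $E_d$ is due to Lazarsfeld~\cite{L} and Mukai~\cite{M2}; see~\cite{A} for its use on rational surfaces.
On K3 surfaces, the analogue of the extension~\eqref{eq:extension} is studied in~\cite{AFO,BKM}.
Lemma~\ref{lemma:spectral} is a case of the theorem of Friedman, Morgan, and Witten that certain nonsplit extensions on an elliptic curve are regular semistable \cite[\S3.1]{FMW}; we include a direct proof.
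Studying objects on a del Pezzo surface through an anticanonical curve goes back at least to~\cite{KO} and is central in~\cite{P}.
The formal steps at the end (checking a decomposition on fibers, rotating it, and placing a sheaf in a component by orthogonality) follow~\cite{K}.

Section~\ref{section:preliminaries} lists the standard facts we use and proves two elementary lemmas.
Section~\ref{section:single} deals with one surface, and Section~\ref{section:families} proves Theorem~\ref{theorem:main}.
Section~\ref{section:moduli} is not needed for the theorem; it shows that our schemes, Brauer classes, and functors are the modular ones of~\cite{K}.

\medskip
{\bf Conventions.}
All schemes are Noetherian.
We write $\bD(Y)$ and $\bD^-(Y)$ for the bounded and bounded above derived categories of coherent sheaves, and $\cH^i$ for cohomology sheaves.
Pushforwards, pullbacks, restrictions, and tensor products are derived, and every base change of $f$ is again called $f$.
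If $\beta$ is the class of an Azumaya algebra $\cB$ on $Y$, then $\bD(Y,\beta)$ is the bounded derived category of coherent right $\cB$-modules.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Sextic del Pezzo surfaces}\label{subsection:surfaces}

Let $\kk$ be an algebraically closed field and let $X$ be a {\sf sextic du Val del Pezzo surface} over $\kk$.
This means that $X$ is a normal integral projective surface with at worst du Val singularities, $\cO_X(1) := \omega_X^{-1}$ is ample, and $K_X^2 = 6$.
We need only the following classical facts, valid in every characteristic \cite{D,HW}:
\begin{equation*}
\text{$X$ is rational,}\qquad H^1(X,\cO_X) = 0, \qquad \text{$\cO_X(1)$ is very ample.}
\end{equation*}
Serre duality reads $\Ext^i(F,G)^\vee \cong \Ext^{2-i}(G,F(-1))$ when one of the coherent sheaves $F$, $G$ is locally free.
In particular, $H^\bullet(X,\cO_X) = \kk$.

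By Bertini's theorem a general member of $|\cO_X(1)|$ is smooth.
From now on $C$ denotes a smooth member.
It is a connected curve of genus~1 and degree~6 contained in the smooth locus $X^\sm$.
Restriction to $C$ shows that $H^\bullet(X,\cO_X(1)) = \kk^7$, in degree zero.
We regard sheaves on $C$ also as sheaves on $X$.
Since $X^\sm$ is an open subset of a smooth projective rational surface, the group
\begin{equation*}
\Gamma := \operatorname{Im}\big(\Pic(X^\sm) \to \Pic(C)\big)
\end{equation*}
is finitely generated.

Let $J = \Pic^d(C)$, let $\cP$ be a Poincar\'e line bundle on $C \times J$, and let $p$, $q$ be the projections to $C$ and $J$.
By Mukai's theorem \cite[Theorem~2.2]{M1} the functor
\begin{equation}\label{eq:mukai}
\Theta := p_*(\cP \otimes q^*(-)) \colon \bD(J) \to \bD(C)
\end{equation}
is an equivalence, with inverse $q_*(\cP^{-1} \otimes p^*(-))[1]$.
So the derived fiber of $\Theta^{-1}(F)$ at a point $N \in J$ is $\RHom_C(N,F)[1]$.

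\subsection{Restriction to an anticanonical curve}

The next lemma will yield both flatness and generation.

\begin{lemma}\label{lemma:restriction}
Let $G \in \bD^-(X)$ satisfy $H^\bullet(X,G) = 0$.
If $\cH^i(G|_C) = 0$ for all $i < m$, then $\cH^i(G) = 0$ for all $i < m$.
\end{lemma}

\begin{proof}
The triangle $G(-1) \to G \to G|_C$ shows that for $i < m$ the equation of $C$ induces a surjection $\cH^i(G)(-1) \to \cH^i(G)$.
By Nakayama's lemma the support of $\cH^i(G)$ misses the ample divisor $C$, so it is finite.
These sheaves therefore have no higher cohomology, and the hypercohomology spectral sequence gives $H^0(X,\cH^i(G)) = H^i(X,G) = 0$ for $i < m$.
A sheaf with finite support and no sections is zero.
\end{proof}

\begin{lemma}\label{lemma:generation}
Let $F_1$, $F_2$ be nonzero vector bundles on $C$ with slopes $\mu_1 \ne \mu_2$.
If $G \in \bD^-(X)$ and $\Ext^\bullet_X(\cO_X \oplus F_1 \oplus F_2, G) = 0$, then $G = 0$.
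\end{lemma}

\begin{proof}
Duality for the Cartier divisor $C$ gives $\Ext^i_X(F_j,G) \cong \Ext^{i-1}_C(F_j,G(1)|_C)$.
On a curve the hypercohomology spectral sequence degenerates, so $\Ext_C^\bullet(F_j,H) = 0$ for every cohomology sheaf $H$ of $G(1)|_C$.
By Riemann--Roch, $\deg H = \mu_j \rk H$ for $j = 1,2$.
Hence $H$ has rank and degree zero, that is, $H = 0$.
So $G|_C = 0$, and Lemma~\ref{lemma:restriction} applies for every $m$.
\end{proof}

\subsection{Fiberwise criteria}

Besides faithfully flat descent, we use three standard facts.
Here $f \colon \cX \to S$ is any flat projective morphism and $s$ runs over the geometric points of $S$.
\begin{itemize}
\item[(F1)]
For a vector bundle $\cF$ on $\cX$, each of the conditions $H^{>0}(\cX_s,\cF_s) = 0$ and $H^\bullet(\cX_s,\cF_s) = 0$ is open in $s$.
Where the first holds, $f_*\cF$ is a vector bundle and commutes with base change.
\item[(F2)]
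For $\cG \in \bD(\cX)$ the derived fiber of $f_*\cG$ at $s$ computes $H^\bullet(\cX_s,\cG_s)$, where $\cG_s \in \bD^-(\cX_s)$ is the restriction.
If $\cG_s = 0$ for all $s$, then $\cG = 0$.
\item[(F3)]
Let $Y \to Z$ be a morphism of $S$-schemes of finite type and $\cF$ an $S$-flat coherent sheaf on $Y$.
If $\cF_s$ is flat over $Z_s$ for all $s$, then $\cF$ is flat over $Z$ \cite[11.3.10]{EGA}.
\end{itemize}

\section{Vector bundles on a single sextic del Pezzo surface}\label{section:single}

We keep the notation of Section~\ref{subsection:surfaces}.

\subsection{Lazarsfeld--Mukai bundles}

Let $d \in \{2,3\}$ and put $n := 5 - d$, so that $nd = 6$.
A line bundle $A$ of degree $n$ on $C$ is generated by the $n$-dimensional space $V := H^0(C,A)$, and has projective dimension~1 on $X$.
So the exact sequence
\begin{equation}\label{eq:definition}
0 \to E^\vee \to V \otimes \cO_X \to A \to 0
\end{equation}
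defines a vector bundle $E$ of rank $n$ on $X$, with $\det E \cong \cO_X(1)$.
The dual sequence is
\begin{equation}\label{eq:dual}
0 \to V^\vee \otimes \cO_X \to E \to L \to 0,
\end{equation}
where $L := A^{-1}(1)$ is a line bundle of degree $d+1$ on $C$.
On $C$ we obtain an extension
\begin{equation}\label{eq:extension}
0 \to M \to E|_C \to L \to 0,
\end{equation}
where $M$ is the image of $V^\vee \otimes \cO_C$, that is, the dual of $\Ker(V \otimes \cO_C \to A)$.
Thus $M$ is a globally generated bundle on $C$ of rank $n-1$ and degree $n$, and $\Hom(M,\cO_C) = 0$.

The map $V \otimes \cO_X \to A$ is an isomorphism on cohomology.
This gives the first of the equalities
\begin{equation}\label{eq:acyclic}
H^\bullet(X,E^\vee) = 0, \qquad H^\bullet(X,E(-1)) = 0, \qquad H^\bullet(X,E) = H^\bullet(C,E|_C).
\end{equation}
The second is its Serre dual, and the third follows from the second.
If $E'$ is any bundle obtained by this construction, then \eqref{eq:dual} and the vanishing of $\Ext^\bullet(E',\cO_X)$ give
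\begin{equation}\label{eq:ext}
\Ext^\bullet_X(E',E) \cong \Ext^\bullet_C(E'|_C,L).
\end{equation}
When both values of $d$ are in use we write $A_d$, $E_d$, $L_d$, $M_d$.
Note that $E_2$ has rank~3 and $E_3$ has rank~2.

\begin{definition}
A triple $(C,A_2,A_3)$ is {\sf good} if
\begin{equation*}
\Ext^{>0}(E_2,E_2) = 0, \qquad \Ext^{>0}(E_3,E_3) = 0, \qquad \Ext^\bullet(E_3,E_2) = 0.
\end{equation*}
\end{definition}

Everything we need about one surface is contained in the following statement.

\begin{theorem}\label{theorem:single}
Every smooth curve $C \in |\cO_X(1)|$ is part of a good triple with $L_2, L_3 \notin \Gamma$.
For any good triple and $d \in \{2,3\}$, the bundle $E = E_d$ and the algebra $R := \End(E)$ have the following properties.
\begin{enumerate}
\item[(i)] $R \cong \kk[t]/(g)$ for a polynomial $g$ of degree $n$.
\item[(ii)] $H^0(X,E)$ is a free $R$-module of rank $d$, and $H^{>0}(X,E) = 0$.
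\item[(iii)] $E$ is flat over $R$.
\end{enumerate}
Moreover, if $G \in \bD^-(X)$ and $\Ext^\bullet(\cO_X \oplus E_2 \oplus E_3,G) = 0$, then $G = 0$.
\end{theorem}

\subsection{The restricted bundles}

The proof rests on two lemmas about the extension~\eqref{eq:extension}.

\begin{lemma}\label{lemma:split}
If \eqref{eq:extension} splits, then $L \in \Gamma$.
\end{lemma}

\begin{proof}
A splitting embeds $W := H^0(C,L)$ into $H^0(C,E|_C) = H^0(X,E)$.
We get a morphism $\varphi \colon W \otimes \cO_X \to E$ whose restriction to $C$ has as image the line subbundle $L \subset E|_C$.
So for $u,v \in W$ the section $u \wedge v$ of $\bigwedge^2E$ vanishes on $C$.
We claim that it is zero.

If $n = 3$, then $(\bigwedge^2E)(-1) \cong E^\vee$ has no sections by~\eqref{eq:acyclic}, and the claim follows.
If $n = 2$, then $\bigwedge^2E \cong \cO_X(1)$, so $u \wedge v$ is a constant $\gamma(u,v)$ times a fixed equation of $C$.
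The linear relation among three sections of a rank~2 bundle then becomes
\begin{equation*}
\gamma(u,v)\,w + \gamma(v,w)\,u + \gamma(w,u)\,v = 0 \qquad\text{for all $u,v,w \in W$}.
\end{equation*}
As $\dim W = 4$, we can take $w$ outside the span of $u$ and $v$, and so $\gamma(u,v) = 0$.

Thus $\varphi$ has rank at most~1 everywhere, and exactly~1 near $C$.
Its image is a sheaf of rank~1 which near $C$ is a line subbundle of $E$ restricting to $L$.
The double dual of this sheaf is invertible on $X^\sm$, hence $L \in \Gamma$.
\end{proof}

\begin{lemma}\label{lemma:spectral}
If \eqref{eq:extension} does not split, there is a subscheme $Z \subset J = \Pic^d(C)$ of length $n$ such that
\begin{equation*}
E|_C \cong \Theta(\cO_Z) = p_*(\cP|_{C \times Z}).
\end{equation*}
In particular, $\End(E|_C) = \kk[Z]$, the bundle $E|_C$ is flat over $\kk[Z]$, and it is an iterated extension of line bundles of degree $d$.
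\end{lemma}

\begin{proof}
Let $N \in J$. We first show that $\Hom(N,M) = 0$.
If $n = 2$, then $M$ is a line bundle of degree~2 and $\deg N = 3$.
If $n = 3$, then $M$ has rank~2 and degree~3, and $\deg N = 2$.
The quotient of $M$ by the saturated image of a nonzero map $N \to M$ would be a globally generated line bundle of degree at most~1.
On a curve of genus~1 such a bundle is trivial, which contradicts $\Hom(M,\cO_C) = 0$.

Now $\chi(N,M) = n - d(n-1) = -1$ and $\deg L = \deg N + 1$, so
\begin{equation*}
\RHom_C(N,M) \cong \kk[-1] \cong \RHom_C(N,L[-1]) \qquad\text{for all $N \in J$}.
\end{equation*}
Hence $\Theta^{-1}(M)$ and $\Theta^{-1}(L[-1])$ are line bundles on $J$.
Apply $\Theta^{-1}$ to the triangle $L[-1] \to M \to E|_C$, whose first arrow is nonzero by assumption.
We see that $\Theta^{-1}(E|_C)$ is the cone of a nonzero map of line bundles, so it is isomorphic to $\cO_Z$ for an effective divisor $Z \subset J$.
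The length of $Z$ is the rank of $\Theta(\cO_Z)$, which is $n$.
The last three assertions hold because $\Theta$ is an equivalence, $\cP$ is flat over $J$, and $\cO_Z$ is an iterated extension of structure sheaves of points.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:single}}]
First, $\Ext^{>0}(E,E) = 0$ if and only if \eqref{eq:extension} does not split.
Indeed, by~\eqref{eq:ext} we have $\Ext^\bullet(E,E) \cong \Ext^\bullet_C(E|_C,L)$.
In the split case this contains $\Ext^1_C(L,L) \ne 0$.
In the nonsplit case it vanishes in positive degrees, by Lemma~\ref{lemma:spectral} and because $\deg L > d$.

The group $\Pic^0(C)$ has infinite torsion, so no finitely generated subgroup of $\Pic(C)$ contains all line bundles of a given degree.
Choose $L_3 \notin \Gamma$ of degree~4.
By Lemmas~\ref{lemma:split} and~\ref{lemma:spectral}, $E_3|_C$ is an extension of two line bundles $N_1$, $N_2$ of degree~3.
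Choose $L_2$ of degree~3 outside the subgroup generated by $\Gamma$, $N_1$, and $N_2$.
Then \eqref{eq:extension} is nonsplit for both values of $d$.
Also $\Ext^\bullet_C(N_j,L_2) = 0$, so $\Ext^\bullet(E_3,E_2) = 0$ by~\eqref{eq:ext}.
The triple with $A_d = L_d^{-1}(1)$ is therefore good.

Now take any good triple. By the first paragraph, Lemma~\ref{lemma:spectral} applies to $E$.

(i) Serre duality gives $\Ext^i(E,E(-1)) = 0$ for $i = 0,1$.
Hence restriction is an isomorphism $R \cong \End(E|_C) = \kk[Z]$.
Being a finite subscheme of a smooth curve over $\kk$, the scheme $Z$ embeds into the affine line.

(ii) By~\eqref{eq:acyclic} we have $H^\bullet(X,E) = H^\bullet(C \times Z,\cP|_{C \times Z})$ as $R$-modules.
Apply (F1) to the projection $C \times Z \to Z$, on whose fibers $\cP$ has degree $d$.

(iii) Let $Q$ be a finitely generated $R$-module and put $G := E(-1) \otimes_R Q \in \bD^-(X)$.
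Taking a free resolution of $Q$, we deduce $H^\bullet(X,G) = 0$ from~\eqref{eq:acyclic}.
Since $E|_C$ is flat over $R$, the complex $G|_C$ has cohomology only in degree~0.
By Lemma~\ref{lemma:restriction}, $\cH^i(G) = 0$ for $i < 0$, which is the required flatness.

Finally, if $\Ext^\bullet(\cO_X \oplus E_2 \oplus E_3,G) = 0$, then $\Ext^\bullet_X(L_2 \oplus L_3,G) = 0$ by~\eqref{eq:dual}.
As $L_2$ and $L_3$ have degrees 3 and 4, Lemma~\ref{lemma:generation} gives $G = 0$.
\end{proof}

\section{Families of sextic del Pezzo surfaces}\label{section:families}

Let $f \colon \cX \to S$ be as in Theorem~\ref{theorem:main}.
Its fibers are Gorenstein, so $\cO_\cX(1) := \omega_{\cX/S}^{-1}$ is a line bundle whose formation commutes with base change.

\subsection{Descent}

By (F1), $f_*\cO_\cX(1)$ is a vector bundle of rank~7.
Smooth anticanonical curves in the fibers of $f$ are parameterized by an open subset of its projectivization.
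Over this subset, the fifth fiber power of the universal curve parameterizes tuples $(C,x_1,\dots,x_5)$ with $x_i \in C$.
It is smooth over $S$, with irreducible geometric fibers.
Put
\begin{equation*}
A_2 := \cO_C(x_1 + x_2 + x_3), \qquad A_3 := \cO_C(x_4 + x_5).
\end{equation*}
These sheaves form flat families, so by (F1) the construction~\eqref{eq:definition} can be performed in the family and commutes with base change.
Again by (F1), the tuples giving good triples form an open subscheme $U$.
Line bundles of positive degree on $C$ are effective, so $U$ meets every fiber by Theorem~\ref{theorem:single}.
In summary, we have a smooth surjection
\begin{equation*}
U \to S
\end{equation*}
with irreducible geometric fibers, and vector bundles $\cE_2$, $\cE_3$ on $\cX \times_S U$ whose geometric fibers are the bundles $E_2$, $E_3$ of good triples.

Fix $d \in \{2,3\}$, and set $\cE := \cE_d$, $\cR := f_*\CEnd(\cE)$, and $\cW := f_*\cE$.
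By (F1) and Theorem~\ref{theorem:single}, $\cR$ and $\cW$ are vector bundles on $U$ of ranks $n$ and $6$, and they commute with base change.

\begin{lemma}\label{lemma:algebra}
The algebra $\cR$ is commutative, $\cE$ is flat over $\cR$, and Zariski locally on $U$ there is an isomorphism of $\cR$-modules $\cW \cong \cR^{\oplus d}$.
\end{lemma}

\begin{proof}
In the total space of $\cR$, consider the open subscheme of elements $t$ such that $1,t,\dots,t^{n-1}$ is a basis.
It is smooth over $U$, and surjects onto $U$ by Theorem~\ref{theorem:single}(i).
The pullback of $\cR$ to this cover is generated by one element, so $\cR$ is commutative.
By (F3) and Theorem~\ref{theorem:single}(ii),(iii), both $\cW$ and $\cE$ are flat over $\Spec\cR$.
So $\cW$ is a vector bundle of rank $d$ on $\Spec\cR$, and it is trivial locally on $U$ because $\Spec\cR \to U$ is finite.
\end{proof}

We mark pullbacks along the two projections $U \times_S U \to U$ by one and two primes.

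\begin{lemma}\label{lemma:unique}
The bundles $\cE'$ and $\cE''$ become isomorphic after a smooth surjective base change $I \to U \times_S U$.
\end{lemma}

\begin{proof}
Consider the open subset of $U \times_S U$ where $\Ext^{>0}(\cE_{u'},\cE_{u''}) = 0$.
It contains all pairs $(u',u'')$ with $\cE_{u'} \cong \cE_{u''}$, and over it $f_*\CHom(\cE',\cE'')$ is a vector bundle commuting with base change.
Since $f$ is proper, isomorphisms form an open subscheme $I$ of the total space of this bundle.
The map $I \to U \times_S U$ is smooth, so its image is open, and the geometric points of the image are exactly the pairs with $\cE_{u'} \cong \cE_{u''}$.
Thus, on the closed points of a geometric fiber $U_s$, isomorphism of bundles is an equivalence relation with open classes.
As $U_s$ is irreducible, there is only one class.
Hence $I \to U \times_S U$ is surjective.
\end{proof}

\begin{proposition}\label{proposition:descent}
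The bundle $\cT_U := \CHom_{f^*\cR}(f^*\cW,\cE)$ descends to a vector bundle $\cT_d$ on $\cX$ with the following properties.
\begin{enumerate}
\item[(i)] The restriction of $\cT_d$ to a geometric fiber is $E_d^{\oplus d}$, for any good triple on that fiber.
\item[(ii)] $\cB_d := f_*\CEnd(\cT_d)$ is concentrated in degree zero, and $\cT_d$ is flat over $\cB_d$.
\item[(iii)] The spectrum $\cZ_d$ of the center of $\cB_d$ is finite and flat of degree $n = 6/d$ over $S$, and $\cB_d$ is an Azumaya algebra of rank $d^2$ on $\cZ_d$.
\item[(iv)] The formation of $\cT_d$, $\cB_d$, and $\cZ_d$ commutes with arbitrary base change.
\end{enumerate}
\end{proposition}

\begin{proof}
Over any scheme mapping to $U \times_S U$, an isomorphism $\alpha \colon \cE' \to \cE''$ induces an isomorphism
\begin{equation*}
\theta_\alpha \colon \cT'_U \to \cT''_U, \qquad \psi \mapsto \alpha \circ \psi \circ (f^*f_*\alpha)^{-1}.
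\end{equation*}
It does not depend on $\alpha$.
Indeed, any other isomorphism is $\alpha \circ r$ for an invertible section $r$ of $\cR'$, and $\psi$ commutes with $r$.
Therefore the isomorphism provided by Lemma~\ref{lemma:unique} over $I$ descends to an isomorphism $\theta$ over $U \times_S U$.
The cocycle condition can be checked on a smooth cover of $U \times_S U \times_S U$, where it follows from $\theta_{\alpha_1 \circ \alpha_2} = \theta_{\alpha_1} \circ \theta_{\alpha_2}$ and the independence of $\alpha$.
So $\cT_U$ descends to $\cX$.

By Lemma~\ref{lemma:algebra}, locally on $U$ we have $\cT_U \cong \cE^{\oplus d}$.
There the pullback of $\cB_d$ is the matrix algebra $\Mat_d(\cR)$, whose center is $\cR$, and $\cE^{\oplus d}$ is flat over $\Mat_d(\cR)$ by Morita equivalence.
This proves (i), (ii), and (iii), since these properties can be checked on a faithfully flat cover and centers commute with flat base change.
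Finally, $U$, $\cE$, $\cR$, $\cW$, and $\theta$ commute with arbitrary base change, and so does the center of $\Mat_d(\cR)$. This gives (iv).
\end{proof}

\subsection{Semiorthogonal decomposition}\label{subsection:sod}

Let $\beta_d$ be the Brauer class of $\cB_d$ on $\cZ_d$.
The class of an Azumaya algebra of rank $d^2$ is killed by $d$ \cite[Proposition~IV.2.7]{Mi}, so $\beta_d^d = 1$.
Set also $\cT_1 := \cO_\cX$, $\cB_1 := \cO_S$, $\cZ_1 := S$, and $\beta_1 := 1$.
Since $\cZ_d \to S$ is finite, we may view objects of $\bD(\cZ_d,\beta_d)$ as complexes of right $\cB_d$-modules on $S$.
For $d \in \{1,2,3\}$ consider the functor
\begin{equation*}
\Phi_d \colon \bD(\cZ_d,\beta_d) \to \bD(\cX), \qquad \Phi_d(\cN) := f^*\cN \otimes_{f^*\cB_d} \cT_d,
\end{equation*}
and its right adjoint $\Psi_d(\cG) := f_*(\cT_d^\vee \otimes \cG)$.
Both preserve boundedness and coherence: $\Phi_d$ is exact by Proposition~\ref{proposition:descent}(ii), and $f$ is proper.
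Both are $S$-linear, that is, commute with tensoring by perfect complexes on $S$.
Let $\cA_d$ be the essential image of $\Phi_d$.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
For any bounded above complex $\cN$ of coherent $\cB_d$-modules, the natural map
\begin{equation}\label{eq:projection}
\cN \otimes_{\cB_d} f_*(\cT_e^\vee \otimes \cT_d) \to \Psi_e\Phi_d(\cN)
\end{equation}
is an isomorphism.
This is the projection formula: over an affine open subset of $S$, replace $\cN$ by a free resolution and compute $f_*$ by a finite \v{C}ech complex.

For $e = d$ the map~\eqref{eq:projection} is the unit $\cN \to \Psi_d\Phi_d(\cN)$, so $\Phi_d$ is fully faithful.
For $e > d$ we have $f_*(\cT_e^\vee \otimes \cT_d) = 0$ by (F1) and Proposition~\ref{proposition:descent}(i), because for a good triple
\begin{equation*}
\Ext^\bullet(E_2,\cO_X) = \Ext^\bullet(E_3,\cO_X) = \Ext^\bullet(E_3,E_2) = 0.
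\end{equation*}
So $\Psi_e\Phi_d = 0$, and the sequence $\cA_1,\cA_2,\cA_3$ is semiorthogonal.

Given $\cG_3 \in \bD(\cX)$, define $\cG_{d-1} := \Cone(\Phi_d\Psi_d(\cG_d) \to \cG_d)$ for $d = 3,2,1$.
By the previous paragraph, all three functors $\Psi_d$ kill $\cG_0$.
By (F2), the restriction of $\cG_0$ to any geometric fiber $X$ is right orthogonal to $\cO_X$, $E_2$, and $E_3$.
So this restriction vanishes by Theorem~\ref{theorem:single}, and $\cG_0 = 0$ by (F2).
Therefore $\bD(\cX) = \langle \cA_1,\cA_2,\cA_3 \rangle$, which is~\eqref{eq:main}.

By Proposition~\ref{proposition:descent}(iv), the schemes $\cZ_d$, the classes $\beta_d$, and the kernels $\cT_d$ of the embedding functors are compatible with base change.
\end{proof}

\subsection{Admissibility and base change of the components}

In~\cite{K}, compatibility with a base change $\phi \colon S' \to S$ is phrased in terms of \cite[Theorem~5.6]{Kbc}.
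We check that this formulation holds too.
Let $\cX' := \cX \times_S S'$.
Let $\cA_{dS'}$ consist of those objects of $\bD(\cX')$ that lie in the smallest triangulated subcategory of $\bD_{\mathrm{qc}}(\cX')$ which is closed under direct sums and contains $\phi^*\cF \otimes f^*\cG$ for all perfect $\cF \in \cA_d$ and all perfect complexes $\cG$ on $S'$.
The cited theorem (stated for quasiprojective schemes) says that the $\cA_{dS'}$ form a semiorthogonal decomposition, provided that the $\cA_d$ are admissible and the projection functors have finite cohomological amplitude.

\begin{proposition}\label{proposition:rotation}
There are semiorthogonal decompositions
\begin{equation}\label{eq:rotation}
\bD(\cX) = \langle \cA_3(-1),\cA_1,\cA_2 \rangle = \langle \cA_2(-1),\cA_3(-1),\cA_1 \rangle.
\end{equation}
The components of~\eqref{eq:main} are admissible, and its projection functors have finite cohomological amplitude.
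Its base change in the sense of~\cite{Kbc} is the decomposition~\eqref{eq:main} of the family $\cX' \to S'$.
\end{proposition}

\begin{proof}
On a geometric fiber, the triples $(E_3(-1),\cO_X,E_2)$ and $(E_2(-1),E_3(-1),\cO_X)$ are semiorthogonal by Serre duality.
From~\eqref{eq:dual} and~\eqref{eq:extension} we get an exact sequence
\begin{equation*}
0 \to E(-1) \to V^\vee \otimes \cO_X \to M \to 0.
\end{equation*}
The slopes of $M_2$, $M_3$, $L_2$ are $3/2$, $2$, $3$, so by Lemma~\ref{lemma:generation} both triples have zero right orthogonal in $\bD^-(X)$.
The argument of Section~\ref{subsection:sod} now gives~\eqref{eq:rotation}.
Up to a twist, each $\cA_d$ comes first in one of our three decompositions and last in another, so it is admissible.
The projection of $\cG_3$ to $\cA_d$ is $\Phi_d\Psi_d(\cG_d)$.
It has finite amplitude because every $\Phi_e$ is exact and every $\Psi_e$ has amplitude in $[0,2]$.

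Let $\Phi'_d$, $\Psi'_d$, $\cA'_d$ refer to the family $\cX'$.
The formulas for $\Phi'_d$ and $\Psi'_d$ define functors on unbounded quasicoherent derived categories that commute with direct sums.
By~\eqref{eq:projection}, the counit $\Phi'_d\Psi'_d \to \mathrm{id}$ is an isomorphism on $\phi^*\Phi_d(\cN) \otimes f^*\cG \cong \Phi'_d(\phi^*\cN \otimes \cG)$ for perfect $\cG$, and hence on all of $\cA_{dS'}$.
So $\cA_{dS'} \subset \cA'_d$ for each $d$, and two semiorthogonal decompositions related by such inclusions coincide.
\end{proof}

\section{Comparison with moduli spaces}\label{section:moduli}

In~\cite{K} the pair $(\cZ_d,\beta_d)$ is defined through the moduli stack of semistable sheaves with Hilbert polynomial $h_d(t) = (3t+d)(t+1)$ on the fibers of $f$.
Such sheaves have rank~1, so semistable means torsion-free.
We show that our construction gives the same result.

\begin{proposition}\label{proposition:moduli}
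For $d \in \{2,3\}$ the functor $\Phi_d$ is an equivalence between
\begin{enumerate}
\item[(a)] right $\cB_d$-modules that are locally free of rank $d$ over $\cO_S$, and
\item[(b)] $S$-flat coherent sheaves on $\cX$ whose geometric fibers are torsion-free with Hilbert polynomial~$h_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $h_d(t) - h_d(t-1) = 6t + d$ and $h_d(-1) = 0$.
So a torsion-free sheaf $F$ on a geometric fiber $X$ has Hilbert polynomial $h_d$ exactly when $F|_C$ has rank~1 and degree $d$, and $\chi(F(-1)) = 0$.

A geometric fiber of $\cB_d$ is $\Mat_d(R)$ with $R = \kk[Z]$.
Its $d$-dimensional modules are the simple ones, and $\Phi_d$ takes them to the sheaves $F = E \otimes_R \kk(z)$ for $z \in Z$.
Since $\kk(z)$ embeds into $R$ and $E$ is flat over $R$, such an $F$ embeds into $E$ and is torsion-free.
Moreover, $F|_C$ is the line bundle $z \in \Pic^d(C)$, and $H^\bullet(X,F(-1)) = 0$ by~\eqref{eq:acyclic}.
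As $\cT_d$ is flat over $\cB_d$, it follows that $\Phi_d$ takes (a) to (b).

Conversely, let $\cF$ be as in (b) and let $F$ be its restriction to a geometric fiber $X$.
Choose $C$ so that $F$ is invertible near $C$, and complete it to a good triple with $L_2,L_3 \notin \Gamma$.
A nonzero section of $F(-1)$, or a nonzero map $F \to \cO_X$, divided by a suitable power of the equation of $C$, would give a nonzero section of a line bundle of negative degree on $C$.
So neither exists, and Serre duality together with $\chi(F(-1)) = 0$ gives $H^\bullet(X,F(-1)) = 0$.
Tensoring \eqref{eq:dual} and~\eqref{eq:definition} with $F(-1)$, and using $E_3(-1) \cong E_3^\vee$, we obtain
\begin{align*}
\Ext^i(E_3,F) &\cong H^i(C,L_3 \otimes F(-1)|_C) &&\text{for $d = 2$},\\
\Ext^i(E_2(1),F) &\cong H^{i-1}(C,L_2^{-1} \otimes F|_C) &&\text{for $d = 3$}.
\end{align*}
The line bundles on the right have degree zero.
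They are nontrivial, because $F|_C$ and $\cO_C(1)$ lie in $\Gamma$.
So these groups vanish.
By (F2), $\cF$ is right orthogonal to $\cA_3$ and $\cA_1(1)$ if $d = 2$, and to $\cA_1(1)$ and $\cA_2(1)$ if $d = 3$.
Twisting~\eqref{eq:rotation} by $\cO_\cX(1)$, we conclude that $\cF \cong \Phi_d(\cN)$ for some $\cN \in \bD(\cZ_d,\beta_d)$.
On a geometric fiber, $\Phi_d$ is exact and takes a module of length $\ell$ to a sheaf of rank $\ell$.
So every derived geometric fiber of $\cN$ is a simple module in degree zero, and $\cN$ is as in~(a).
\end{proof}

For a module $\cN$ as in (a), the map $\cB_d^{\mathrm{op}} \to \CEnd(\cN)$ is surjective, since it is so on geometric fibers.
Hence the center of $\cB_d$ acts by scalars.
To give $\cN$ is thus to give a section $\sigma \colon S \to \cZ_d$ and a splitting of the Azumaya algebra $\sigma^*\cB_d$.
Proposition~\ref{proposition:moduli} holds after every base change, so it identifies the moduli stack with the $\mathbb{G}_{\mathrm{m}}$-gerbe over $\cZ_d$ of splittings of $\cB_d$.
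Therefore $\cZ_d$ is the coarse moduli space, $\beta_d$ is the obstruction class, and the $\cB_d$-module $\cT_d$, viewed as a twisted sheaf on $\cX \times_S \cZ_d$, is the universal family.
In other words, the $\Phi_d$ are the Fourier--Mukai functors of~\cite{K}.

\end{document}
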